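\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1:} \textit{#2}\smallbreak}

\title[The exact number of positive normalized solutions]{The exact number of positive normalized solutions\\ for a Sobolev critical Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of positive solutions of prescribed mass $\|u\|_2^2=c$ of
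\[
-\Delta u+\omega u=\mu u^{q-1}+u^{p-1}\quad\text{in }\R^N,
\]
where $N\ge3$, $\mu>0$, $2<q<2+4/N<p\le 2^*=2N/(N-2)$ and $\omega$ is unknown. There is a threshold $c^*$ such that, up to translation, there are exactly two positive solutions if $c<c^*$, exactly one if $c=c^*$, and none if $c>c^*$. For $c<c^*$ both solutions are nondegenerate, with constrained Morse indices $0$ and $1$. When $p=2^*$, this turns the multiplicity theorem of Jeanjean and Le into an exact count for every mass, extends their energy estimate to the optimal range, and gives uniqueness of the ground state in the range that they consider.
\end{abstract}

\maketitle

\section{Introduction}

We count the positive standing waves of prescribed mass of
\begin{equation}\label{NLS}
i\partial_t\phi+\Delta\phi+\mu|\phi|^{q-2}\phi+|\phi|^{p-2}\phi=0,\qquad (t,x)\in\R\times\R^N .
\end{equation}
Throughout the paper we assume that
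\begin{equation}\label{hyp}
N\ge3,\qquad \mu>0,\qquad 2<q<2+\frac4N<p\le2^*=\frac{2N}{N-2}.
\end{equation}
Our main interest is the Sobolev critical case $p=2^*$, but the same proof covers $p<2^*$.

The function $e^{i\omega t}u(x)$ solves \eqref{NLS} if and only if
\begin{equation}\label{eq}
-\Delta u+\omega u=\mu|u|^{q-2}u+|u|^{p-2}u\quad\text{in }\R^N .
\end{equation}
The solutions of mass $c$ are the critical points of the energy
\[
F_\mu(u)=\frac12\|\nabla u\|_2^2-\frac\mu q\|u\|_q^q-\frac1p\|u\|_p^p
\qquad\text{on}\qquad S(c)=\{u\in H^1(\R^N):\|u\|_2^2=c\},
\]
and the frequency $\omega$ is a Lagrange multiplier. A \emph{ground state} is a solution of least energy among the solutions in $S(c)$.

This problem was introduced by Soave \cite{So1,So2}. For small mass he found a local minimizer and, when $p<2^*$, a mountain pass solution. He asked whether the second solution exists for $p=2^*$. Jeanjean and Le \cite{JL} proved that it does if $N\ge4$, and Wei and Wu \cite{WW1} treated $N=3$; see also \cite{CT}. Together with the work of Jeanjean, Jendrej, Le and Visciglia \cite{JJLV}, this gives the following statement, in which $\cS$ is the best Sobolev constant.

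\begin{theorem}[\cite{So2,JJLV,JL,WW1}]\label{known}
Let $p=2^*$. There are explicit constants $c_0,K_0>0$ such that the following holds for $0<c<c_0$, with $V(c)=\{u\in S(c):\|\nabla u\|_2^2<K_0\}$.
\begin{enumerate}
\item One has $m(c):=\inf_{V(c)}F_\mu<0<\inf_{\partial V(c)}F_\mu$. The infimum $m(c)$ is attained, and the minimizers are the ground states.
\item There is a second solution in $S(c)$, of mountain pass type, with energy in $\big(0,\,m(c)+\cS^{N/2}/N\big)$.
\end{enumerate}
\end{theorem}

Liu and Wu \cite{LW} obtained two positive solutions up to the extremal value at which the Pohozaev manifold begins to contain degenerate points. In the other direction, Wei and Wu \cite{WW2} proved that there is no positive solution of large mass. For $p<2^*$, a global continuum of positive solutions was constructed by Jeanjean, Zhang and Zhong \cite{JZZ}. These results leave a gap between existence and nonexistence, and they give no upper bound on the number of solutions.

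Exact counts are known in neighboring problems. Kfoury, Le Coz and Tsai \cite{KLT} treat dimension one, where the mass is an explicit integral. Song and Zou \cite{SZ} prove uniqueness at fixed mass when $q<p\le2+4/N$. For powers of opposite signs, the shape of the mass curve is the subject of a conjecture of Lewin and Rota Nodari \cite{LRN}, and Luo \cite{Luo} settles several ranges of exponents in $\R^3$. To our knowledge, the count under \eqref{hyp} was open. Our main result provides it.

\begin{theorem}\label{main}
Assume \eqref{hyp}. There is $c^*\in(0,\infty)$ such that, up to translation, the number of positive solutions of \eqref{eq} in $S(c)$ is
\[
\text{exactly two if }0<c<c^*,\qquad \text{exactly one if }c=c^*,\qquad \text{zero if }c>c^*.
\]
\end{theorem}

For $c<c^*$ we denote the two solutions, centered at the origin, by $u_c$ and $v_c$, with $u_c(0)<v_c(0)$. They depend smoothly on $c$ and merge as $c\to c^*$. The next two theorems describe them.

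\begin{theorem}\label{energy}
Assume \eqref{hyp}.
\begin{enumerate}
\item For $0<c<c^*$, one has $F_\mu(u_c)<0$, and the frequency of $u_c$ is smaller than that of $v_c$. The difference $F_\mu(v_c)-F_\mu(u_c)$ is strictly decreasing in $c$ and tends to $0$ as $c\to c^*$.
\item If $p=2^*$, this difference tends to $\cS^{N/2}/N$ as $c\to0$. Hence
\[
F_\mu(u_c)<F_\mu(v_c)<F_\mu(u_c)+\frac{\cS^{N/2}}N\qquad\text{for all }0<c<c^*.
\]
\item If $p=2^*$, then $c_0<c^*$. For $c<c_0$ the ground states are exactly the functions $e^{i\vartheta}u_c(\cdot-x_0)$, with $\vartheta\in\R$ and $x_0\in\R^N$.
\end{enumerate}
\end{theorem}

For a positive solution $u$, let $L=-\Delta+\omega-\mu(q-1)u^{q-2}-(p-1)u^{p-2}$.

\begin{theorem}\label{morse}
Assume \eqref{hyp}, and let $0<c<c^*$ and $u\in\{u_c,v_c\}$. On the space of real $\varphi\in H^1(\R^N)$ with $\int u\varphi=0$, the form $\langle L\varphi,\varphi\rangle$ has kernel spanned by $\partial_1u,\dots,\partial_Nu$. Its Morse index is $0$ if $u=u_c$, and $1$ if $u=v_c$.
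\end{theorem}

\begin{remark}
By scaling, $c^*(\mu)=c^*(1)\,\mu^{-\frac{N(p-2)-4}{2(p-q)}}$. For $p=2^*$, the threshold lies strictly beyond the first mass at which the Pohozaev manifold degenerates; see Section \ref{s6}. Theorem \ref{known} is used only in the proof of Theorem \ref{energy}(iii).
\end{remark}

\begin{remark}
Theorem \ref{morse} supplies, for every $c<c^*$, the spectral condition for orbital stability of $u_c$ in the theory of \cite{We,GSS}. The Cauchy theory needed when $p=2^*$ is in \cite{JJLV}. We do not study the dynamics here. Nor do we count sign-changing solutions, or decide whether $u_c$ remains a ground state for $c\ge c_0$.
\end{remark}

We now describe the proof of Theorem \ref{main}. The frequency cannot be used as a parameter, since for $N=3$ several positive solutions may share the same frequency \cite{DPG,WW2}. We use the height $u(0)$ instead. The theorem follows from three propositions, in which a dot denotes $\partial_\theta$ and $r=|x|$.

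\begin{proposition}\label{curve}
For every $\theta>0$ there is exactly one pair $(U_\theta,\omega(\theta))$ such that $U_\theta\in H^1(\R^N)$ is a positive radial solution of \eqref{eq} with $U_\theta(0)=\theta$. This pair depends smoothly on $\theta$. The mass $M(\theta)=\|U_\theta\|_2^2$ tends to $0$ as $\theta\to0$ and as $\theta\to\infty$.
\end{proposition}

\begin{proposition}\label{convex}
For every $\theta>0$, the function $h=\partial_\theta\log U_\theta$ is a strictly convex function of the variable $k=-rU_\theta'/U_\theta$. Moreover,
\begin{equation}\label{mono}
\Big(2-\frac{N(q-2)}2\Big)\frac{\dot\omega}{\omega}>(q-2)\frac{\dot M}{M}.
\end{equation}
\end{proposition}

\begin{proposition}\label{fold}
If $\dot M(\theta)=0$, then $\ddot M(\theta)<0$.
\end{proposition}

The two scalings of the equation change $\log u$, to first order, by affine functions of $k$. So the convexity in Proposition \ref{convex} is a scale invariant statement about the shape of the solutions. To prove Proposition \ref{fold} we express $\ddot M$ as the third derivative of the energy along a path in $S(c)$. The path moves the mass radially, in such a way that $1/r$ varies linearly. Thanks to the convexity, the third derivative of the kinetic energy then has a sign, and it is large enough to absorb the error terms coming from the two powers.

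\begin{remark}
Showing that all turning points of a solution curve turn the same way is a classical route to exact multiplicity; see \cite{OS}. Continuation from nondegeneracy to uniqueness is also standard. It is used in \cite{SZ}, where Lemma \ref{basic}(ii) appears for $p<2^*$. Our path is a variant of McCann's displacement interpolation \cite{Mc}, and the function $\xi$ of Section \ref{s5} is used in \cite{Luo} to study the second variation. The new points are the convexity in $k$ and the estimate of the third variation.
\end{remark}

Section \ref{s2} studies the linearized equation. Propositions \ref{curve}, \ref{convex} and \ref{fold} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, and the theorems in Section \ref{s6}.

\medskip
\noindent\textbf{Notation.} We put $p_1=q$, $p_2=p$ and, for $i=1,2$,
\[
\alpha_i=p_i-2,\qquad \delta_i=\frac{\alpha_i}2,\qquad a_i=N\delta_i,\qquad \gamma_i=\frac{a_i}{p_i}.
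\]
By \eqref{hyp}, we have $0<a_1<2<a_2$, $\gamma_1<\gamma_2\le1$ and $\delta_2\le2$. All sums run over $i=1,2$.

\section{Preliminary results}\label{s2}

\subsection{Profiles}
Let $\mu_1>0$, $\mu_2\ge0$, $\omega\in\R$ and $g(s)=-\omega+\mu_1s^{\alpha_1}+\mu_2s^{\alpha_2}$. A \emph{profile} is a positive radial $H^1$ solution of $-\Delta u=ug(u)$.

We use the following standard facts \cite{BK,BL,GNN}. Every positive $H^1$ solution is smooth and satisfies the Pohozaev identities
\begin{equation}\label{poh}
\|\nabla u\|_2^2=\sum\gamma_i\mu_i\|u\|_{p_i}^{p_i},\qquad
\omega\|u\|_2^2=\sum(1-\gamma_i)\mu_i\|u\|_{p_i}^{p_i}.
\end{equation}
In particular $\omega>0$ and $g(\max u)>0$. The solution is a translate of a profile. Profiles satisfy $u'<0$ for $r>0$, and $u,u'$ decay exponentially.

Fix a profile $u$ and set
\[
g_i=\mu_iu^{\alpha_i},\qquad W=ug'(u)=\sum\alpha_ig_i,\qquad y=-\frac{u'}u,\qquad k=ry,\qquad \rho=r^{N-1}u^2,\qquad d\nu=\rho\,dr .
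\]
Integrals in $d\nu$ without limits are over $(0,\infty)$. We have
\begin{equation}\label{ric}
y'=y^2-\frac{N-1}ry+g(u),\qquad rk'=k^2-(N-2)k+r^2g(u),
\end{equation}
and, for every $s>0$,
\begin{equation}\label{mom}
(r^Nu^s)'=s\Big(\frac Ns-k\Big)r^{N-1}u^s .
\end{equation}

\begin{lemma}\label{basic}
Let $u$ be a profile.
\begin{enumerate}
\item $y(r)\to\sqrt\omega$ as $r\to\infty$. Hence, for $j\ge0$, $\int_r^\infty s^j\rho(s)\,ds\le C_jr^j\rho(r)$ for $r\ge1$.
\item $k'>r\sum\frac{\alpha_i}{p_i}g_i$ for $r>0$.
\item $\mu_1r^2u^{\alpha_1}\le C$, where $C$ depends only on $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0<\eps<\omega$, and suppose that $(N-1)/r\le\eps$ and $g_1+g_2\le\eps$ for $r\ge R$. There $y^2-\eps y-\omega\le y'\le y^2-\omega+\eps$. Since $y$ neither becomes negative nor blows up,
\begin{equation}\label{trap}
\omega-\eps\le y^2\le\omega+\eps y\qquad\text{for }r\ge R.
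\end{equation}
This gives the limit. The integral bound follows from $\rho'/\rho\to-2\sqrt\omega$.

(ii) Consider the Pohozaev function
\[
H=r^Nu'^2+(N-2)r^{N-1}uu'+r^Nu^2\Big(-\omega+\sum\frac2{p_i}g_i\Big)=\rho\Big(k'-r\sum\frac{\alpha_i}{p_i}g_i\Big).
\]
It vanishes at $0$ and at $\infty$, and
\begin{equation}\label{Hprime}
H'=2\rho\Big(-\omega+\sum(1-\gamma_i)g_i\Big).
\end{equation}
The last bracket is strictly decreasing in $r$, so $H>0$ on $(0,\infty)$.

(iii) If $g(u(r))>0$, then $-r^{N-1}u'(r)=\int_0^rug(u)s^{N-1}ds\ge u(r)g(u(r))r^N/N$. So $r^2g(u)\le Nk$ everywhere, and \eqref{ric} gives $rk'\le k^2+2k$. At a maximum point of $r^2u^{\alpha_1}$ we have $k=2/\alpha_1$. Now apply (ii) at this point.
\end{proof}

Thus $k$ increases from $0$ to $\infty$. It is a smooth function of $r^2$, with $k=g(u(0))r^2/N+O(r^4)$. So every smooth radial function $h$ is a smooth function of $k\in[0,\infty)$. We write $h_k,h_{kk}$ for its derivatives in this variable. Arguments, as in $h_k(R)$, always denote values of $r$.

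\subsection{The linearized equation}
The linearized operator $L=-\Delta-g(u)-W$ satisfies $L(uh)=u\cL h$ for radial $h$, where
\[
\cL h=-\rho^{-1}(\rho h')'-Wh .
\]
The operator $\cL$ is symmetric with respect to $\nu$. Since $L(ru')=-2\Delta u$, we have
\begin{equation}\label{L1k}
\cL1=-W,\qquad \cL k=-2g(u).
\end{equation}
Put $\beta=N/p_2$ and
\[
G=\cL(\beta-k)=-2\omega+\sum(2-\beta\alpha_i)g_i .
\]
We have $2-\beta\alpha_i\ge2(1-\gamma_i)\ge0$ and $\gamma_1<1$. By \eqref{Hprime},
\begin{equation}\label{G}
G\text{ is strictly decreasing},\qquad \int_0^rG\,d\nu\ge H(r)>0\quad\text{for }r>0.
\end{equation}

Let $\mathcal E=\operatorname{span}\{1,s^{\alpha_1},s^{\alpha_2}\}$. By Descartes' rule, a nonzero $e\in\mathcal E$ has at most two positive zeros, counted with multiplicity. If it has two, its three coefficients alternate in sign.

Let $\cH$ be the space of smooth radial functions $h$ such that $\cL h=e(u)$ for some $e\in\mathcal E$. Given $e$ and $h(0)$, there is exactly one such $h$. By \eqref{L1k}, $\cH$ contains $\cH_0=\operatorname{span}\{1,k\}$. For $h\in\cH$ and $R\ge0$ we subtract the tangent line at $R$:
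\[
h^R=h-h(R)-h_k(R)\big(k-k(R)\big).
\]
Then $\cL h^R=e^R(u)$, where
\begin{equation}\label{eR}
e^R(s)=e(s)+\big[h(R)-k(R)h_k(R)\big]sg'(s)+2h_k(R)g(s),\qquad e^R(0)=e(0)-2\omega h_k(R).
\end{equation}
We call $h$ \emph{tame} if it grows at most polynomially in $r$.

\begin{lemma}\label{ends}
Let $h\in\cH$.
\begin{enumerate}
\item If $h\notin\cH_0$, then $e^0(u(0))=0$. For small $r>0$, the numbers $h_{kk}(r)$ and $e^0(u(r))$ are nonzero and have opposite signs.
\item If $h$ is tame, then $\hat h=h-\frac{e(0)}{2\omega}k$ is bounded. If in addition $h_{kk}$ has constant sign for large $r$, then $e^R(0)=-2\omega\hat h_k(R)\to0$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $h^0=O(r^4)$, the equation gives $e^0(u(0))=0$. Also $e^0\not\equiv0$, because $h^0\not\equiv0$. Hence $e^0(u(r))=Ar^{2j}+O(r^{2j+2})$ with $A\ne0$ and $j\in\{1,2\}$. Comparing Taylor expansions, we get
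\[
h^0=-\frac{A\,r^{2j+2}}{(2j+2)(2j+N)}+O(r^{2j+4}),
\]
which proves the claim.

(ii) We have $\cL\hat h=\hat e(u)$, where $\hat e=e+e(0)g/\omega$ vanishes at $0$. The function $\rho\hat h'$ has a finite limit at infinity. This limit is $0$, since otherwise $\hat h$ would grow exponentially. Thus
\[
\hat h'(r)=\frac1{\rho(r)}\int_r^\infty\big(W\hat h+\hat e(u)\big)\,d\nu .
\]
By Lemma \ref{basic}(i), this decays exponentially. So $\hat h$ is bounded. Finally, the derivative of a bounded convex or concave function on a half-line tends to $0$.
\end{proof}

The next lemma is the key to the convexity.

\begin{lemma}\label{first}
Let $h\in\cH$ and $R>0$. Suppose that $h_{kk}>0$ on $(0,R)$ and $h_{kk}(R)=0$. Then $e^R(0)>0$ and $(h_{kk})'(R)<0$.
\end{lemma}

\begin{proof}
We may replace $h$ by $h^R$, so that $e=e^R$. Then $h>0$ and $h'<0$ on $(0,R)$. At $R$ we have $h=h'=h''=0$ and $h'''=k'^2(h_{kk})'\le0$. Put $s_1=u(R)$. The equation and its derivative at $R$ give
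\begin{equation}\label{contact}
e(s_1)=0,\qquad e'(s_1)=\frac{h'''(R)}{|u'(R)|}\le0 .
\end{equation}
By Green's formula and \eqref{G},
\[
\int_0^R(\beta-k)e(u)\,d\nu=\int_0^RhG\,d\nu=-\int_0^Rh'(r)\Big(\int_0^rG\,d\nu\Big)dr>0 .
\]
Let $E(s)=s^{-\alpha_2}e(s)$. By \eqref{mom} and $E(s_1)=0$, the left side equals
\[
\frac1{p_2}\int_0^RE(u)\,(r^Nu^{p_2})'\,dr=\frac1{p_2}\int_0^RE'(u)\,|u'|\,r^Nu^{p_2}\,dr .
\]
Therefore $E'(s_2)>0$ for some $s_2>s_1$, whereas $E'(s_1)\le0$.

Write $e=e_0+e_1s^{\alpha_1}+e_2s^{\alpha_2}$. The function
\[
s^{\alpha_2+1}E'(s)=-\alpha_2e_0-(\alpha_2-\alpha_1)e_1s^{\alpha_1}
\]
is monotone. By the signs just found, it is strictly increasing, and it is negative at $s=0$. This means that $e(0)=e_0>0$.

Suppose that $(h_{kk})'(R)=0$. Then $E'(s_1)=0$ by \eqref{contact}, so $E'>0$ and $e>0$ on $(s_1,\infty)$. This contradicts $\int_0^R(Wh+e(u))\,d\nu=-\rho(R)h'(R)=0$.
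\end{proof}

Let $h^*\in\cH$ be the solution of $\cL h^*=-1$ with $h^*(0)=0$.

\begin{lemma}\label{sturm}
\begin{enumerate}
\item $h^*_{kk}>0$ on $(0,\infty)$, and $h^*$ is not tame.
\item If $h\in\cH\setminus\cH_0$ is tame, then $h_{kk}$ has no zero in $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{L1k}, $h^*\notin\cH_0$. By \eqref{eR} and Lemma \ref{ends}(i), the corresponding $e^0$ is $-1+g/g(u(0))$, which is negative on $[0,u(0))$. So $h^*_{kk}>0$ for small $r>0$. As long as this inequality persists, $e^R(0)$ decreases from the negative value $e^0(0)$. Lemma \ref{first} therefore excludes a first zero of $h^*_{kk}$. Since $e^R(0)$ does not tend to $0$, Lemma \ref{ends}(ii) shows that $h^*$ is not tame.

(ii) By Lemma \ref{ends}(i) we may assume that $h_{kk}>0$ for small $r>0$. Suppose that $h_{kk}$ has a first zero $R_1>0$. By Lemma \ref{first}, $e^{R_1}(0)>0$ and $h_{kk}<0$ just after $R_1$. While $h_{kk}<0$, the quantity $e^R(0)$ increases. By Lemma \ref{ends}(ii), $h_{kk}$ must then have a next zero $R_2>R_1$.

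Let $\kappa=\max_{[R_1,R_2]}(-h_{kk}/h^*_{kk})>0$. The function $(h+\kappa h^*)_{kk}$ is nonnegative on $(0,R_2]$. It is positive on $(0,R_1]$ and at $R_2$, and it vanishes somewhere in $(R_1,R_2)$. At its first zero its derivative vanishes, which contradicts Lemma \ref{first}.
\end{proof}

\section{The proof of Proposition \ref{curve}}\label{s3}

We first show that for each $(\mu_1,\mu_2)\in\mathcal P:=(0,\infty)\times[0,\infty)$ there is exactly one $\omega$ admitting a profile with $u(0)=1$.

\step{1}{Local continuation.}
Let $Y$ be the space of bounded continuous functions on $[0,\infty)$. Let $X=\{y\in C^1([0,\infty)):y,y'\in Y,\ y(0)=0\}$, with the $C^1$ norm. On the open set of $y\in X$ with $\liminf_{r\to\infty}y>0$, define
\[
\Phi(y,\omega,\mu_1,\mu_2)=y'+\frac{N-1}ry-y^2-g(u),\qquad u=\exp\Big(-\int_0^ry\Big).
\]
Here $u$ decays exponentially, locally uniformly in $y$, while $|\int_0^r\zeta|\le r\|\zeta\|_\infty$ for $\zeta\in X$. Hence $\Phi$ is a smooth map into $Y$. By Lemma \ref{basic}(i), its zeros with $(\mu_1,\mu_2)\in\mathcal P$ correspond exactly to the profiles with $u(0)=1$.

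At such a zero, the derivative in $(y,\omega)$ is
\[
(\zeta,\varpi)\longmapsto\big[\rho^{-1}(\rho\zeta)'+\varpi\big]+W\int_0^r\zeta .
\]
The bracket is an isomorphism from $X\times\R$ onto $Y$. Indeed, the unique preimage of $\psi\in Y$ is
\[
\varpi=\frac{\int\psi\,d\nu}{\int d\nu},\qquad \zeta=\frac1\rho\int_0^r(\psi-\varpi)\,d\nu=-\frac1\rho\int_r^\infty(\psi-\varpi)\,d\nu,
\]
and $\zeta\in X$ by Lemma \ref{basic}(i). The remaining term is compact, by Ascoli's theorem and $rW\to0$. So the derivative is Fredholm of index $0$.

If $(\zeta,\varpi)$ is in the kernel, then $h=-\int_0^r\zeta$ is tame, $h(0)=0$ and $\cL h=-\varpi$. Thus $h=\varpi h^*$, and Lemma \ref{sturm}(i) forces $\varpi=0$ and $\zeta=0$. The implicit function theorem therefore applies at every zero.

\step{2}{Compactness and uniqueness.}
Let $(\mu_1,\mu_2)$ range over a compact subset of $\mathcal P$, and consider profiles with $u(0)=1$. From $-\Delta u\le\mu_1+\mu_2$ and Lemma \ref{basic}(iii), we obtain
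\[
1-Cr^2\le u\le\min\{1,Cr^{-2/\alpha_1}\}.
\]
Since $4/\alpha_1>N$, this bounds $\|u\|_2$ above and $\|u\|_q$ below. By \eqref{poh}, $1/C\le\omega\le C$.

Along a subsequence of any sequence of such profiles, the three coefficients converge, and the profiles converge in $C^2_{\rm loc}(\R^N)$. The limit is a nonnegative solution in $L^2\cap L^\infty$ with $u(0)=1$, hence a profile. The radius $R$ in \eqref{trap} can be chosen uniformly along the sequence. So the functions $y$ converge uniformly, and by \eqref{ric} they converge in $X$.

With Step 1, this shows that the number of zeros of $\Phi$ above a point of $\mathcal P$ is finite and locally constant. When $\mu_2=0$ this number is $1$, by scaling and by Kwong's theorem \cite{Kw} that $-\Delta u+u=u^{q-1}$ has exactly one positive radial $H^1$ solution. Hence it is $1$ on all of $\mathcal P$.

Now take $(\mu_1,\mu_2)=(\mu\theta^{\alpha_1},\theta^{\alpha_2})$ and $U_\theta=\theta u$. This gives the existence and uniqueness of $(U_\theta,\omega(\theta))$. The map $\theta\mapsto(y,\omega)\in X\times\R$ is smooth. Consequently each $\partial_\theta^j\log U_\theta$ has bounded first and second derivatives in $r$, locally uniformly in $\theta$. In particular $\theta\mapsto U_\theta\in H^1$ is smooth, and we may differentiate in $\theta$ under the integrals below.

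\step{3}{The limits of the mass.}
Put $\ell^2=\mu\theta^{\alpha_1}+\theta^{\alpha_2}$ and $\tau=\theta^{\alpha_2}/\ell^2$. Then $U_\theta(r)=\theta w(\ell r)$, where $w$ is the profile with $w(0)=1$ and $(\mu_1,\mu_2)=(1-\tau,\tau)$.

As $\theta\to0$, we have $\tau\to0$ and $w$ converges in $H^1$. Thus $M(\theta)=O(\theta^{2-a_1})$ and $\|\nabla U_\theta\|_2^2=O(\ell^2\theta^{2-a_1})$. So $U_\theta\to0$ in $H^1$.

Now let $\theta$ be so large that $\tau\ge1/2$, and let $k=-rw'/w$. Since $-\Delta w\le1$, we have $w(1)\ge1/2$. If $k(R)\le\sigma$ for some $R>1$, then $w\ge\frac12r^{-\sigma}$ on $[1,R]$, and Lemma \ref{basic}(ii) gives
\[
\sigma\ge\frac{\alpha_2}{2^{1+\alpha_2}p_2}\int_1^Rr^{1-\alpha_2\sigma}\,dr .
\]
We can fix $\sigma\in(2/\alpha_2,N/2)$ close to $2/\alpha_2$, and then $R$ large, so that this inequality is false. For these constants, which do not depend on $\theta$, we have $k>\sigma$ on $[R,\infty)$. Hence
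\begin{equation}\label{decay}
w(r)\le\min\{1,(R/r)^\sigma\}.
\end{equation}
Using $\ell\ge\theta^{\alpha_2/2}$ and Lemma \ref{basic}(iii), we obtain
\[
U_\theta(r)\le C\min\big\{\theta^{1-\alpha_2\sigma/2}\,r^{-\sigma},\ r^{-2/\alpha_1}\big\}.
\]
Here $\alpha_2\sigma>2$ and $\sigma<N/2<2/\alpha_1$. By dominated convergence, $M(\theta)\to0$ as $\theta\to\infty$. \qed

\section{The proof of Proposition \ref{convex}}\label{s4}

From now on $u=U_\theta$ and $(\mu_1,\mu_2)=(\mu,1)$. The function $h=\partial_\theta\log U_\theta$ is tame and satisfies
\[
\cL h=-\dot\omega,\qquad h(0)=1/\theta>0 .
\]
For constants $A,B$, the function $\cL(A+Bk)=2B\omega-\sum(A\alpha_i+2B)g_i$ is constant only if $A=B=0$. So $h\notin\cH_0$. By Lemma \ref{sturm}(ii), there is $\varsigma\in\{1,-1\}$ with $\varsigma h_{kk}>0$ on $(0,\infty)$.

Consider the functions $e^R$ associated with $\varsigma h$. By Lemma \ref{ends}(ii), $e^R(0)$ decreases strictly to $0$, so $e^0(0)>0$. By Lemma \ref{ends}(i), $e^0$ vanishes at $\theta$ and is negative just below $\theta$. Thus $e^0$ has two positive zeros, and its coefficients have signs $+,-,+$. By \eqref{eR}, the coefficient of $s^{\alpha_i}$ is $\varsigma\mu_i(\alpha_ih(0)+2h_k(0))$. Hence $\varsigma(\alpha_2-\alpha_1)h(0)>0$, that is, $\varsigma=1$. This proves the convexity.

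By Lemma \ref{ends}(ii), it follows that
\begin{equation}\label{hhat}
\hat h=h+\frac{\dot\omega}{2\omega}\,k\quad\text{is bounded and strictly decreasing.}
\end{equation}
By \eqref{mom}, the mean of $k$ is $N/2$ for the measure $\nu$, and $N/p_i$ for the measure $g_i\,d\nu$. So the $\nu$-mean of $\hat h$ is
\[
\bar h=\frac{\dot M}{2M}+\frac{N\dot\omega}{4\omega}.
\]
By \eqref{L1k}, $\cL(\hat h-\bar h)=\sum(\alpha_i\bar h-\dot\omega/\omega)g_i$. We multiply by $\beta-k$ and integrate. The term $i=2$ drops out, and we get
\[
\Big(\alpha_1\bar h-\frac{\dot\omega}\omega\Big)\Big(\frac N{p_2}-\frac N{p_1}\Big)\int g_1\,d\nu=\int(\hat h-\bar h)\,G\,d\nu .
\]
The right side is positive, because $\hat h$ and $G$ are both strictly decreasing and $\hat h-\bar h$ has mean zero. Hence $\alpha_1\bar h<\dot\omega/\omega$, which is \eqref{mono}. \qed

\section{The proof of Proposition \ref{fold}}\label{s5}

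Assume that $\dot M(\theta)=0$. Then $\int h\,d\nu=0$, and $\dot\omega>0$ by \eqref{mono}.

\step{1}{The displacement field.}
Define the smooth radial functions
\[
\xi(r)=\frac2{r^Nu^2}\int_0^rh\,d\nu,\qquad D=-r\xi'.
\]
By \eqref{mom},
\begin{equation}\label{hxi}
2h=(N-2k)\xi-D .
\end{equation}
We claim that $\xi$ and $D$ are bounded, and positive on $(0,\infty)$.

Fix $R>0$ and let $\tilde h=h-\xi(R)(N/2-k)$. By \eqref{mom}, its $\nu$-integral vanishes over $(0,R)$ and over $(0,\infty)$. So $\tilde h$ has a zero on each side of $R$. Since it is strictly convex in $k$, we get $D(R)=-2\tilde h(R)>0$.

Next put $\xi_\infty=\dot\omega/(2\omega)>0$. By \eqref{hhat}, $h=\xi_\infty(N/2-k)+\check h$, where $\check h$ is bounded and has mean zero. By Lemma \ref{basic}(i),
\[
\xi-\xi_\infty=-\frac2{r^Nu^2}\int_r^\infty\check h\,d\nu=O(1/r).
\]
So $\xi$ decreases to $\xi_\infty$, and $D=(N-2k)(\xi-\xi_\infty)-2\check h$ is bounded. The claim follows.

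Differentiating \eqref{ric}, $\cL h=-\dot\omega$ and \eqref{hxi}, we also see that all derivatives of $\log u$, $h$ and $\xi$ grow at most polynomially.

\step{2}{$\ddot M$ as a third derivative of the energy.}
For small $|\eps|$ put
\[
z=1+\eps\xi,\qquad r_\eps=\frac rz,\qquad J=\frac{d\log r_\eps}{d\log r}=1+\frac{\eps D}z .
\]
Since $\xi$ and $D$ are bounded, $r\mapsto r_\eps$ is a diffeomorphism with derivative close to $1$. Define a radial function $u_\eps$ by
\[
u_\eps(r_\eps)^2=u(r)^2\,\frac{z^N}J .
\]
Then $u_\eps(r_\eps)^2r_\eps^{N-1}dr_\eps=d\nu$, so $u_\eps$ has the same mass as $u$. By \eqref{hxi}, at $\eps=0$,
\[
\partial_\eps u_\eps=\tfrac12u\,(N\xi-D-2k\xi)=uh=:v .
\]
The functions $u_\eps$ decay exponentially, and the derivatives of $\log u_\eps$ in $(\eps,x)$ grow at most polynomially, both uniformly in $\eps$. So $\mathcal F(\eps)=F_\mu(u_\eps)$ can be differentiated under the integral sign. We claim that
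\begin{equation}\label{third}
\mathcal F'''(0)=\tfrac12\dot\omega\ddot M .
\end{equation}

Let $f(s)=\mu s^{q-1}+s^{p-1}$. Differentiating \eqref{eq} twice in $\theta$ gives
\[
Lv=-\dot\omega u,\qquad L\ddot U_\theta=f''(u)v^2-2\dot\omega v-\ddot\omega u .
\]
We pair the second equation with $v$ and use $\int uv=0$, the integrals being over $\R^N$. This yields
\[
\tfrac12\dot\omega\ddot M=\dot\omega\int\big(v^2+u\ddot U_\theta\big)=3\dot\omega\int v^2-\int f''(u)v^3 .
\]
On the other hand, let $v_2=\partial_\eps^2u_\eps|_{\eps=0}$. The mass of $u_\eps$ is constant, so $\int uv_2=-\int v^2$. Since $u$ is a critical point of $F_\mu+\frac\omega2\|\cdot\|_2^2$,
\[
\mathcal F'''(0)=3\langle Lv,v_2\rangle-\int f''(u)v^3=3\dot\omega\int v^2-\int f''(u)v^3 .
\]
This proves \eqref{third}. It remains to show that $\mathcal F'''(0)<0$. In the rest of the proof we divide all integrals over $\R^N$, and $\mathcal F$, by the area of the unit sphere.

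\step{3}{The kinetic energy.}
A subscript $t$ denotes $r\partial_r$, the derivative in $t=\log r$. Let $n=k-N/2$. An integration by parts gives $\int nr^{-2}d\nu=-\int r^{-2}d\nu$, and therefore
\[
\|\nabla u\|_2^2=\int k^2r^{-2}\,d\nu=\int\Big(n^2+\frac{N^2}4-N\Big)r^{-2}\,d\nu .
\]
The same formula holds for $u_\eps$. Since $z_t/z=1-J$, the function $n$ associated with $u_\eps$ takes at $r_\eps$ the value
\[
n_\eps=-\frac1{2J}\Big(\log\frac{u^2z^N}J\Big)_t-\frac N2=\frac nJ+\frac{J_t}{2J^2}.
\]
Hence
\[
\|\nabla u_\eps\|_2^2=\int z^2\Big(n_\eps^2+\frac{N^2}4-N\Big)r^{-2}\,d\nu .
\]
With $\eta=\eps/z$, we have $J=1+\eta D$ and $J_t=\eta D_t+\eta^2D^2$. Expand
\[
n_\eps^2=n^2J^{-2}+nJ_tJ^{-3}+\tfrac14J_t^2J^{-4}
\]
in powers of $\eta$. For $j\le2$, the product $z^2\eta^j$ is a quadratic polynomial in $\eps$. So the coefficient of $\eps^3$ in $z^2n_\eps^2$ is the coefficient of $\eta^3$ in $n_\eps^2$, namely
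\[
T=-4n^2D^3+n\,(6D^2D_t-3D^3)+\tfrac12D^2D_t-DD_t^2 .
\]
We have $r^{-2}d\nu=b\,dt$, where $b=r^{N-2}u^2$ satisfies $b_t=-(2n+2)b$. Expanding the derivative below, one checks that
\[
bT=-b\big[D(D_t-D)^2+2k_tD^3\big]+\big[b\,(2n-\tfrac12)D^3\big]_t .
\]
The last term integrates to zero. Using $D>0$ and Lemma \ref{basic}(ii), we conclude that
\begin{equation}\label{kin}
-\frac{d^3}{d\eps^3}\Big|_{\eps=0}\frac12\|\nabla u_\eps\|_2^2
=3\int\big[D(D_t-D)^2+2k_tD^3\big]r^{-2}d\nu
>\sum\frac{\delta_i}{p_i}\int12\,g_iD^3\,d\nu .
\end{equation}

\step{4}{The nonlinear terms.}
We have $\mu_i\|u_\eps\|_{p_i}^{p_i}=\int g_i\,z^{a_i}J^{-\delta_i}\,d\nu$ and
\[
z^{a_i}J^{-\delta_i}=\sum_{j\ge0}\binom{-\delta_i}{j}\eps^jD^jz^{a_i-j}.
\]
Put $P=N\xi^3-3\xi^2D$. Since $a_i=N\delta_i$, the third derivative of this expression at $\eps=0$ is
\[
\delta_i\big[(a_i-1)(a_i-2)P+3(a_i-2)(1+\delta_i)\xi D^2-(1+\delta_i)(2+\delta_i)D^3\big].
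\]
Combining this with \eqref{kin}, we get
\begin{equation}\label{sum}
-\mathcal F'''(0)>\sum\frac{\delta_i}{p_i}\int g_i\big[(a_i-2)P+\mathcal R_i\big]\,d\nu,
\end{equation}
where
\[
\mathcal R_i=(a_i-2)^2P+3(a_i-2)(1+\delta_i)\xi D^2+(2-\delta_i)(5+\delta_i)D^3 .
\]
We claim that $\mathcal R_1$ and $\mathcal R_2$ are nonnegative.

Since $\delta_2\le2$,
\[
\mathcal R_2\ge(a_2-2)\,\xi\,\big[(a_2-2)(N\xi^2-3\xi D)+3(1+\delta_2)D^2\big].
\]
The quadratic form in brackets is positive definite, because $3(a_2-2)<4N+4a_2=4N(1+\delta_2)$.

For $\mathcal R_1$, put $\delta=\delta_1\in(0,2/3)$ and $\kappa=2-a_1>0$, and write $D=\kappa s\xi$ with $s\ge0$. Then
\[
\frac{\mathcal R_1}{\kappa^3\xi^3}=\frac N\kappa-3s-3(1+\delta)s^2+(2-\delta)(5+\delta)s^3 .
\]
Here $N/\kappa\ge3/(2-3\delta)$ and $(2-\delta)(5+\delta)\ge7$. For $s\ge0$ we have
\[
3s\le4s^3+1,\qquad 3(1+\delta)s^2\le3s^3+\tfrac49(1+\delta)^3 .
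\]
So it suffices to check that $(2-3\delta)\big(1+\frac49(1+\delta)^3\big)\le3$. Since
\[
(2-3\delta)(1+\delta)^3=2+3\delta-3\delta^2-7\delta^3-3\delta^4\le2+3\delta,
\]
the left side is at most $\frac{26}9-\frac53\delta<3$. This proves the claim.

\step{5}{Conclusion.}
Since $r^{N-1}P=(r^N\xi^3)'$, an integration by parts gives $\int g_iP\,d\nu=p_i\int g_ik\xi^3\,d\nu$. So \eqref{sum} yields
\begin{equation}\label{cubic}
-\mathcal F'''(0)>\int k\xi^3\,\Theta\,d\nu,\qquad \Theta=\sum\delta_i(a_i-2)g_i .
\end{equation}
Next we pair $\cL h=-\dot\omega$ with $N/2-k$. This function has mean zero, and $\cL(N/2-k)=-2\omega+\sum(2-a_i)g_i$. As $\int h\,d\nu=0$, we get $\sum(a_i-2)\int g_ih\,d\nu=0$. Moreover,
\[
\int g_ih\,d\nu=\frac12\int_0^\infty g_i\,(r^Nu^2\xi)'\,dr=\delta_i\int g_ik\xi\,d\nu .
\]
Hence
\begin{equation}\label{linear}
\int k\xi\,\Theta\,d\nu=0 .
\end{equation}
In particular $\Theta$ changes sign. Since $a_1<2<a_2$ and $g_2/g_1$ is strictly decreasing, there is $r_0$ such that $\Theta>0$ on $(0,r_0)$ and $\Theta<0$ on $(r_0,\infty)$. As $\xi$ is positive and decreasing,
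\[
\int k\xi^3\,\Theta\,d\nu=\int k\xi\,\big(\xi^2-\xi(r_0)^2\big)\Theta\,d\nu\ge0 .
\]
Thus $\mathcal F'''(0)<0$ by \eqref{cubic}. Since $\dot\omega>0$, \eqref{third} gives $\ddot M<0$. \qed

\section{Proofs of the main theorems and additional properties}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{curve}, the positive solutions in $S(c)$, up to translation, correspond one to one to the roots of $M(\theta)=c$. The function $M$ is smooth and positive, and it tends to $0$ at both ends of $(0,\infty)$. By Proposition \ref{fold}, each of its critical points is a strict local maximum. Two such points would enclose a local minimum, so there is exactly one, say $\theta^*$. Thus $\dot M>0$ on $(0,\theta^*)$ and $\dot M<0$ on $(\theta^*,\infty)$. The theorem holds with $c^*=M(\theta^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
(i) By \eqref{mono}, the function $\omega^{2-a_1}M^{-\alpha_1}$ is strictly increasing in $\theta$. So at equal mass the frequency $\omega^+(c)$ of $v_c$ exceeds the frequency $\omega^-(c)$ of $u_c$. From $\partial_\theta F_\mu(U_\theta)=-\frac12\omega\dot M$, we get
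\[
\frac d{dc}F_\mu(u_c)=-\frac{\omega^-(c)}2<0,\qquad
\frac d{dc}\big(F_\mu(v_c)-F_\mu(u_c)\big)=\frac{\omega^-(c)-\omega^+(c)}2<0 .
\]
We saw in Section \ref{s3} that $u_c\to0$ in $H^1$ as $c\to0$. Both solutions tend to $U_{\theta^*}$ as $c\to c^*$. This proves (i).

(ii) Let $p=2^*$ and $\theta\to\infty$, and use the notation of Step 3 in Section \ref{s3}. By \eqref{poh}, the frequency of $w$ is at most $1-\tau$, which tends to $0$. So $w$ converges locally uniformly to the Aubin--Talenti solution $w_\infty$ of $-\Delta w=w^{2^*-1}$ with $w_\infty(0)=1$. In \eqref{decay} we have $2^*\sigma>N$. By dominated convergence,
\[
\|U_\theta\|_{2^*}^{2^*}=\tau^{N/2}\|w\|_{2^*}^{2^*}\longrightarrow\|w_\infty\|_{2^*}^{2^*}=\cS^{N/2}.
\]
Since $M\to0$, H\"older's inequality gives $\|U_\theta\|_q\to0$. By \eqref{poh}, $\|\nabla U_\theta\|_2^2\to\cS^{N/2}$. Hence $F_\mu(U_\theta)\to\cS^{N/2}/N$, and (ii) follows from (i).

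(iii) For $\varphi\in S(c)$, let $\psi_\varphi(s)=F_\mu\big(s^{N/2}\varphi(s\,\cdot)\big)$. The Pohozaev manifold is the set where $\psi_\varphi'(1)=0$, and one of its points is called degenerate if also $\psi_\varphi''(1)=0$.

The function $\psi_\varphi'(s)/s$ has a single critical point, which is its maximum. So at a degenerate point $\psi_\varphi'\le0$ everywhere, and $\psi_\varphi\le0$. By Theorem \ref{known}(i), this is impossible if $c<c_0$.

By \eqref{poh} and \eqref{mom}, $U_\theta$ lies on the Pohozaev manifold, and
\[
\psi_{U_\theta}''(1)=\sum\frac{a_i(2-a_i)}{p_i}\mu_i\|U_\theta\|_{p_i}^{p_i}=-|\mathbb S^{N-1}|\int k\,\Theta\,d\nu .
\]
At $\theta^*$ this is positive, since \eqref{linear} gives $-\xi(r_0)\int k\Theta\,d\nu=\int k(\xi-\xi(r_0))\Theta\,d\nu>0$. For large $\theta$ it is negative, by the limits found in (ii). So $U_{\theta_1}$ is a degenerate point for some $\theta_1>\theta^*$. Therefore $c_0\le M(\theta_1)<c^*$.

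Finally let $c<c_0$, and let $\varphi$ be a ground state. It minimizes $F_\mu$ on $V(c)$. So does $|\varphi|$, and $\|\nabla|\varphi|\|_2=\|\nabla\varphi\|_2$. Thus $|\varphi|$ is a solution, which is positive by the maximum principle, and $\varphi$ has constant phase. Since $F_\mu(u_c)<F_\mu(v_c)$, the function $|\varphi|$ is a translate of $u_c$. Ground states exist, so the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
Let $u=U_\theta$ and $v=uh=\dot U_\theta$. We expand in spherical harmonics. In the first nonradial sector, $-u'$ is a positive element of the kernel of $L$. Hence, on the orthogonal complement of the radial functions, $L$ is nonnegative, with kernel spanned by the $\partial_ju$. It remains to study radial functions.

Let $\varphi\in H^1$ be radial, with $L\varphi\in\R u$. For large $r$, the potential of $L$ is positive and $L(ku)=-2ug(u)\ge\omega u$. The maximum principle gives $|\varphi|\le Cku$ there, so $\varphi/u$ is tame. After subtracting a multiple of $h$, we obtain a tame multiple of $h^*$, which vanishes by Lemma \ref{sturm}(i). Thus $\varphi\in\R v$.

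It follows that the radial constrained form is degenerate only if $\int uv=0$, that is, only at $\theta^*$. This form is a compact perturbation of a coercive form and depends continuously on $\theta$. So its index is constant on $(0,\theta^*)$ and on $(\theta^*,\infty)$. We compute it for $\theta$ near $\theta^*$, where $\dot\omega>0$.

For such $\theta$, the radial kernel of $L$ is trivial because $Lv=-\dot\omega u\ne0$. Also $h$ is strictly decreasing, by \eqref{hhat}. Since $\int(Wh-\dot\omega)\,d\nu=0$, there is $R>0$ with $W(R)h(R)=\dot\omega$, and $h(R)>0$. The two functions
\[
h-h(R)\qquad\text{and}\qquad \cL\big(h-h(R)\big)=h(R)W-\dot\omega
\]
are positive on $[0,R)$ and negative on $(R,\infty)$. So $u|h-h(R)|$ is a positive supersolution of $L$ in the ball of radius $R$ and in its exterior. Hence $L$ is nonnegative on the radial functions that vanish at $r=R$, a subspace of codimension one. As $\langle Lu,u\rangle<0$, the radial index of $L$ is $1$.

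The radial hyperplane $\{\int u\varphi=0\}$ is the $L$-orthogonal complement of $v$, and $\langle Lv,v\rangle=-\frac12\dot\omega\dot M$. So the index on this hyperplane is $0$ if $\dot M>0$, and $1$ if $\dot M<0$.
\end{proof}

\end{document}
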